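\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Diffusion in space time mixing environments\\[1mm]
without renormalization}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bricmont and Kupiainen that a random
walk whose transition probabilities have small cumulants, decaying exponentially
in space and time, almost surely has a Brownian scaling limit. One second moment
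identity, used twice, replaces the renormalization group.
\end{abstract}

\section{The results}

To construct a random walk in a random environment, one samples a field of
transition probabilities and then runs the Markov chain that it defines. The
basic question is whether, for almost every sample, the walk resembles Brownian
motion on large scales. When the field does not depend on time, this can fail in
one dimension \cite{Si}, and its proof for weak disorder in $d\geq3$ \cite{BK91}
is a multiscale analysis. When the field decorrelates quickly in time, one
expects a positive answer in every dimension. Such results are known for
environments that are independent in space and time \cite{BMP1,BMP2,RS}, for
classes of Markovian environments \cite{BZ,DKL}, and for some environments
generated by chaotic maps \cite{DL}.

Bricmont and Kupiainen \cite{BK} replaced independence and the Markov property by
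a bound on the cumulants of the environment, of the kind satisfied by high
temperature Gibbs states. Their proof follows these cumulants along the orbit of
a renormalization group map, a method that they later extended to nonlinear
conservative dynamics \cite{BK13}. We know of no other proof of their theorem.

The proof below has no induction over scales and needs no pointwise estimates on
transition kernels. We compute the mean and the variance of the Laplace transform
of the walk. Both are sums over partitions, which we cut into irreducible time
intervals. The mean becomes a dilute gas of intervals, and its limit can be read
off. The variance is controlled by the mean number $Q_N$ of close encounters of
two walks up to time $N$. The main observation is that the same formula for the
variance, taken at imaginary argument and combined with Parseval's identity,
gives
\[
Q_N\leq C\sqrt N+C\epsilon^2Q_N ,
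\]
where $\epsilon$ is the strength of the disorder. This closes the argument in all
dimensions at once.

Several ingredients are borrowed. Cutting into irreducible intervals is the first
step of the lace expansion \cite{BrS}; see \cite{HH} for an expansion of averaged
walks in random environments, and \cite{IV} for irreducible pieces in a second
moment computation for polymers. Almost sure limit theorems are derived from
$L^2$ estimates in \cite{BMP1,BMP2,BS}, and the reduction to encounters of two
walks appears in \cite{BS,RS,DKL}. Of these, the treatment of independent
environments in \cite{BMP1,BMP2} is the closest to ours. The cancellation that
comes from conservation of probability (Lemma 2) is also the source of
contraction in \cite{BK}. No result of these papers is used in the proofs.

We now describe the model. Let $p(t,u,v)$, for $t\in\N$ and $u,v\in\Z^d$, be
random variables with joint law $\CP$ and expectation $\av{\cdot}$. Given $p$,
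the walk starts at $\omega_0=0$ and follows the path $(\omega_0,\dots,\omega_N)$
with probability $\prod_{t<N}p(t,\omega_t,\omega_{t+1})$. We write $E$ for the
expectation over the walk at fixed $p$, and $\xi_t=\omega_{t+1}-\omega_t$ for the
increments. There are three assumptions.

\medskip\noindent
A.1. {\it Normalization.} Each $p(t,u,\cdot)$ is a probability distribution on
$\Z^d$.

\medskip\noindent
A.2. {\it Symmetry.} The law $\CP$ is invariant under translations of time and
space, and under $p(t,u,v)\mapsto p(t,Ru,Rv)$ for every rotation $R$ preserving
$\Z^d$ (for $d=1$, this means $R=\pm1$).

\medskip\noindent
A.3. {\it Weak disorder.} Put
\[
T(x)=\av{p(t,u,u+x)},\qquad b(t,u,v)=p(t,u,v)-T(v-u).
\]
The function $\hat T(k)=\sum_xT(x)e^{-ik\cdot x}$ is analytic near the real torus
$\mathbb{T}^d$ and satisfies, for some $c>0$,
\begin{equation}\label{That}
\hat T(k)=1-c|k|^2+O(|k|^4),\qquad |\hat T(k)|<1\ \text{ on }\
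\mathbb{T}^d\setminus\{0\}.
\end{equation}
The cumulants of $b$ obey the bound (\ref{decay}) below.

\medskip
For a finite family $A$ of triples $(t_\alpha,u_\alpha,v_\alpha)$, let
$b_A=\prod_{\alpha\in A}b(t_\alpha,u_\alpha,v_\alpha)$ and
$d(A)=\max t_\alpha-\min t_\alpha$. The cumulants $\av{b_A}^c$ are determined by
\begin{equation}\label{cum}
\av{b_A}=\sum_{\Pi}\prod_{B\in\Pi}\av{b_B}^c ,
\end{equation}
where $\Pi$ runs over the partitions of $A$. We require that
\begin{equation}\label{decay}
|\av{b_A}^c|\leq\epsilon^{|A|}
\exp\Big(-\lambda\Big[d(A)+\sum_{\alpha\in A}|u_\alpha-v_\alpha|
+\diam\{u_\alpha:\alpha\in A\}\Big]\Big)
\end{equation}
whenever no time occurs more than twice in $A$.

Extend $\omega$ to real times by linear interpolation, and let
\[
X_N(\tau)=N^{-1/2}\omega_{N\tau},\qquad \tau\in[0,1].
\]
Let $\CE^D$ be the expectation for a Brownian motion $X$ in $\R^d$ with $X(0)=0$
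and diffusion constant $D$, normalized by $\CE^D|X(\tau)|^2=D\tau$.

\head{Theorem.}{\it Given $d\geq1$, $T$ and $\lambda>0$, there is $\epsilon_0>0$
with the following property. If A.1--A.3 hold with $\epsilon<\epsilon_0$, then
there is $D>0$ such that, for every integer $L\geq2$, all continuous functions
$f_1,\dots,f_\kappa$ of polynomial growth and all
$\tau_1,\dots,\tau_\kappa\in[0,1]$,
\[
\lim_{n\to\infty}E\prod_if_i\big(X_{L^{2n}}(\tau_i)\big)
=\CE^D\prod_if_i\big(X(\tau_i)\big)\qquad\CP\text{-almost surely.}
\]}

\head{Remark 1.} This contains the theorem of \cite{BK}. There $\lambda$ is
large, a time may occur up to $n_0\geq2$ times in $A$, and the diameter in
(\ref{decay}) is replaced by the length of a shortest connected graph through all
the $u_\alpha$ and $v_\alpha$. Each of these changes makes the hypothesis
stronger. Remark 3 of \cite{BK} suggests that the diameter should suffice.

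\head{Remark 2.} The constant $D$ is the sum of the series (\ref{D}). As in
\cite{BK}, it satisfies $|D-D_0|\leq C\epsilon^2$, where $D_0=\sum_xT(x)|x|^2$.

\head{Remark 3.} Our estimates also give the invariance principle, which is
mentioned without proof in Remark 2 of \cite{BK}. It holds along all integers and
outside a single null set:

\head{Corollary.}{\it Under the hypotheses of the Theorem, $\CP$-almost surely,
$Ef(X_N)\to\CE^Df(X)$ as $N\to\infty$ for every continuous $f$ on $C([0,1],\R^d)$
that is bounded by a polynomial in the supremum norm.}

\medskip
Gibbsian and deterministic examples are described in \cite{BK}. We add an example
that concerns the meaning of A.2. In \cite{BK}, isotropy is phrased as equality
in law of $p(t,u,v)$ and $p(t,u,u+R(v-u))$. It must be understood as a symmetry
of the whole field, as in A.2. This is how it is used in \cite{BK} and how it is
stated in \cite{BK13}, and the condition on single entries would allow a drift.

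\head{Example.} Let $\sigma^i_{t,u}$ be independent symmetric signs, let
$p(t,u,u)=\frac12$, and let
\[
p(t,u,u\pm e_i)=\tfrac1{4d}\pm\delta\,(\sigma^i_{t,u}+\sigma^i_{t-1,u-e_i}),
\qquad i=1,\dots,d.
\]
These $2d$ entries have the same law. A cumulant vanishes unless all its entries
share a sign variable, so the cumulant bounds hold for small $\delta>0$. However,
$\av{p(t-1,u,v)\sigma^i_{t-1,v-e_i}}$ equals $\delta$ for $v=u+e_i$ and $0$
otherwise. This gives $\av{E\xi_t}=2\delta^2(1,\dots,1)$ for every $t\geq1$.

\section{The generating function}

Since $\hat T$ is analytic, $T$ decays exponentially. We can therefore fix
$a\in(0,\lambda/4]$ such that
\begin{equation}\label{M}
M:=\sum_xT(x)e^{3a|x|}<e^{\lambda/8}.
\end{equation}
Throughout, $h=(h_t)$ denotes a sequence in $\mathbb{C}^d$ with
$|\re h_t|\leq a$. For an interval $I=[s,t)=\{s,\dots,t-1\}$, define
\[
Z_I(h)=\sum_{\omega}\prod_{r\in I}p(r,\omega_r,\omega_{r+1})\,e^{h_r\cdot\xi_r},
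\qquad z_I(h)=\av{Z_I(h)},
\]
where the sum is over paths $(\omega_s,\dots,\omega_t)$ with $\omega_s=0$. Both
equal $1$ if $I$ is empty. For $I=[0,N)$ we write $Z_N$ and $z_N$.

We need two choices of $h$. The first is the constant sequence $h_t=ik$, with
$k\in[-\pi,\pi]^d$. Then $Z_N(ik)=Ee^{ik\cdot\omega_N}$. For the second, take a
step function $g:[0,1]\to\R^d$ and set
\[
h^N_t=\sqrt N\int_{t/N}^{(t+1)/N}g(\tau)\,d\tau\quad(t<N),\qquad
h^N_t=0\quad(t\geq N).
\]
Then
\begin{equation}\label{hN}
Z_N(h^N)=E\exp\int_0^1g\cdot dX_N,\qquad
\|h^N\|_2\leq\|g\|_2,\qquad \|h^N\|_\infty\leq\frac{\|g\|_\infty}{\sqrt N}.
\end{equation}

The Theorem follows from two statements, one on the mean of $Z_N$ and one on its
variance under $\CP$. Both assume A.1--A.3 with $\epsilon$ small.

\head{Proposition 1.}{\it For every interval $J$,
\begin{align}
|z_J(h)|&\leq e^{C\|h\|_2^2},\label{upper}\\
|z_J(ik)|&\leq e^{-c|J||k|^2},\qquad k\in[-\pi,\pi]^d.\label{fourier}
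\end{align}
Moreover, there is $D>0$, with $|D-D_0|\leq C\epsilon^2$, such that for every
step function $g$,
\begin{equation}\label{limit}
\lim_{N\to\infty}z_N(h^N)=\exp\Big(\frac{D}{2d}\|g\|_2^2\Big).
\end{equation}}

\head{Proposition 2.}{\it If $h$ is real and $\|h\|_\infty\leq a/4$, then
\begin{equation}\label{variance}
\Var Z_N(h)\leq Ce^{C\|h\|_2^2}\,\|h\|_\infty^2\,N^{3/4}.
\end{equation}}

\head{Remark on constants.} The positive constants $c$ and $C$ may change from
line to line. They depend only on $d$, $T$ and $\lambda$, and in particular not
on $\epsilon$. A constant $C_g$ may also depend on $g$. We shall decrease
$\epsilon_0\leq1$ finitely many times.

\section{Irreducible intervals}

Consider one path $\omega$, or two paths $\omega,\omega'$, on a time interval
$I=[s,t)$. Each step $(r,\omega_r,\omega_{r+1})$ or $(r,\omega'_r,\omega'_{r+1})$
carries a factor $p=T+b$. By (\ref{cum}) and $\av b=0$,
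\begin{equation}\label{expand}
\Big\langle\prod_{\rm steps}p\Big\rangle=\sum_\Pi w_\Pi ,
\end{equation}
where $\Pi$ runs over the partitions of the set of $|I|$ or $2|I|$ steps. The
weight $w_\Pi$ is a product over the blocks of $\Pi$. A step that is alone in its
block is called {\it free} and contributes $T(x)$, where $x$ is its increment. A
block $B$ with $|B|\geq2$ contributes $\av{b_B}^c$, and its steps are called
{\it bound}. No time occurs more than twice, so (\ref{decay}) applies to every
such block. Together with (\ref{M}), it shows that all the sums over paths below
converge absolutely.

An integer $r$ with $s<r<t$ is a {\it cut} of $\Pi$ if no block contains both a
time $<r$ and a time $\geq r$. A partition without cuts is {\it irreducible}. The
cuts split any partition, in a unique way, into irreducible pieces on consecutive
intervals, and $w_\Pi$ is the product of the weights of the pieces. For two
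paths, we call $\Pi$ {\it mixed} if some block contains steps of both paths. With
$m=|I|$, define, for one and for two paths respectively,
\[
F_m(\xi)=\sum_{\Pi\ {\rm irreducible}}w_\Pi,\qquad
G_m(y,\xi,\xi')=\sum_{\Pi\ {\rm irreducible,\ mixed}}w_\Pi .
\]
By translation invariance, these depend only on the increments
$\xi=(\xi_r)_{r\in I}$, $\xi'=(\xi'_r)_{r\in I}$ and on the initial separation
$y=\omega_s-\omega'_s$. Note that $F_1=T$. Let $\|\xi\|=\sum_{r\in I}|\xi_r|$.
The next two lemmas are proved at the end of the section.

\head{Lemma 1.}{\it For $\epsilon$ small,
\begin{align*}
\sum_\xi|F_m(\xi)|\,e^{2a\|\xi\|}&\leq C\epsilon^2e^{-am}&&(m\geq2),\\
\sum_{\xi,\xi'}|G_m(y,\xi,\xi')|\,e^{2a(\|\xi\|+\|\xi'\|)}
&\leq C\epsilon^2e^{-am-a|y|}&&(m\geq1).
\end{align*}}

\head{Lemma 2.}{\it We have $\sum_\xi F_m=0$ for $m\geq2$, and
$\sum_\xi G_m=\sum_{\xi'}G_m=0$ for $m\geq1$.}

\medskip
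For a nonempty interval $I$, write $h\cdot\xi=\sum_{r\in I}h_r\cdot\xi_r$ and
$|h|_I=\max_{r\in I}|h_r|$, and define
\[
U_I=\sum_\xi F_{|I|}(\xi)\,(e^{h\cdot\xi}-1),\qquad
V_I(y)=\sum_{\xi,\xi'}G_{|I|}(y,\xi,\xi')\,e^{h\cdot\xi+\bar h\cdot\xi'}.
\]
Both are of second order in $h$. Indeed, by A.2 each vector
$\sum_\xi F_m(\xi)\xi_r$ is invariant under the lattice rotations, so it is zero.
We may thus replace $e^{h\cdot\xi}-1$ in $U_I$ by $e^{h\cdot\xi}-1-h\cdot\xi$. By
Lemma 2, we may replace the exponential in $V_I$ by
$(e^{h\cdot\xi}-1)(e^{\bar h\cdot\xi'}-1)$. Since
$|\re(h\cdot\xi)|\leq a\|\xi\|$, Taylor's formula gives
\[
|e^{h\cdot\xi}-1|\leq C|h|_Ie^{2a\|\xi\|},\qquad
|e^{h\cdot\xi}-1-h\cdot\xi|\leq C|h|_I^2e^{2a\|\xi\|}.
\]
Hence, by (\ref{M}) and Lemma 1,
\begin{gather}
|U_{\{t\}}|\leq C|h_t|^2,\qquad
|U_I|\leq C\epsilon^2|h|_I^2\,e^{-a|I|}\quad(|I|\geq2),\label{U}\\
|V_I(y)|\leq C\epsilon^2|h|_I^2\,e^{-a|I|-a|y|}.\label{V}
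\end{gather}

\head{Proof of Lemma 1.} Bound each cumulant in $w_\Pi$ by (\ref{decay}). If a
block contains steps of both paths, the starting points of its steps have
diameter at least $|y|-\|\xi\|-\|\xi'\|$. In the case of $G_m$ we choose one such
block and use
\[
e^{-\lambda\diam}\leq e^{-a\diam}\leq e^{-a|y|}\,e^{a(\|\xi\|+\|\xi'\|)} .
\]
This produces the factor $e^{-a|y|}$, which we set aside. We discard all other
diameters. In both cases the sum over increments now factorizes. A free step
gives at most $M$, and a bound step gives at most $K\epsilon$, where
$K=\sum_xe^{-\lambda|x|/4}$.

A block $B$ prevents exactly $d(B)$ integers from being cuts. So
$\sum_Bd(B)\geq m-1$ if $\Pi$ is irreducible. Both sums are therefore at most
$e^{-\lambda(m-1)/2}S(\epsilon)$, where
\[
S(\epsilon)=\sum_\Pi M^{\#\{\rm free\ steps\}}
(K\epsilon)^{\#\{\rm bound\ steps\}}\prod_{B\in\Pi}e^{-\lambda d(B)/2}
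\]
and $\Pi$ now runs over all partitions with at least two bound steps.

Order the steps by time, breaking ties in a fixed way. Let each bound step point
to the next step of its block, or to itself if it is the last one. These pointers
determine $\Pi$, and their time lags add up to $\sum_Bd(B)$. For a given step and
a given lag there are at most two targets. As there are at most $2m$ steps and
$M\geq1$, we get, for every $\eta>0$,
\[
S(\eta)\leq\Big(M+2K\eta\sum_{r\geq0}e^{-\lambda r/2}\Big)^{2m}.
\]
By (\ref{M}), we can fix $\eta$ so that the bracket is at most $e^{\lambda/8}$.
For $\epsilon\leq\eta$ we have $S(\epsilon)\leq(\epsilon/\eta)^2S(\eta)$. Thus
$e^{-\lambda(m-1)/2}S(\epsilon)\leq C\epsilon^2e^{-\lambda m/4}
\leq C\epsilon^2e^{-am}$.\eop

\head{Proof of Lemma 2.} In each partition concerned, each path has a bound step.
Fix such a partition, the starting point of $\omega$, and the other path if there
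is one. Let $r$ be the time of the last bound step of $\omega$. The later
increments of $\omega$ enter $w_\Pi$ only through factors $T$, each of which sums
to $1$. The increment $\xi_r$ enters only through the entry
$b(r,\omega_r,\omega_r+\xi_r)$ of one cumulant. A cumulant is linear in each
entry, and A.1 gives $\sum_vb(r,u,v)=0$ and $\sum_v|b(r,u,v)|\leq2$. So the sum
over $\xi_r$ vanishes. The same argument applies to $\omega'$.\eop

\section{Proof of Proposition 1}

Insert (\ref{expand}) into $z_J$ and split each partition at its cuts. This gives
a sum over the tilings of $J$ by intervals. A tile $\{t\}$ has weight
$1+U_{\{t\}}$ and, by Lemma 2, a longer tile $I$ has weight $U_I$. Expanding the
factors $1+U_{\{t\}}$, we obtain
\begin{equation}\label{gas}
z_J(h)=\sum_{l\geq0}\frac1{l!}
\sum_{\substack{I_1,\dots,I_l\subset J\\ \text{pairwise disjoint}}}
U_{I_1}\cdots U_{I_l}.
\end{equation}
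By (\ref{U}),
\begin{equation}\label{sumU}
\sum_I|U_I|\leq C\sum_t|h_t|^2\sum_{I\ni t}e^{-a|I|}\leq C\|h\|_2^2 ,
\end{equation}
and (\ref{upper}) follows.

Next let $h=ik$. By (\ref{That}) and compactness, there is $c>0$ such that
$\rho:=e^{-2c|k|^2}$ satisfies $\rho\geq|\hat T(k)|$ and $\rho\geq e^{-a/2}$ on
$[-\pi,\pi]^d$. The weight of a one point tile has modulus $|\hat T(k)|$, and a
tiling is determined by its longer tiles. Hence, by (\ref{U}),
\[
|z_J(ik)|\leq\rho^{|J|}\prod_{I\subset J,\ |I|\geq2}\big(1+\rho^{-|I|}|U_I|\big)
\leq e^{(-2c+C\epsilon^2)|J||k|^2}.
\]
This is (\ref{fourier}) for small $\epsilon$.

Finally let $h=h^N$ and $J=[0,N)$, with $N$ large. Then
$|U_I|\leq C_gN^{-1}e^{-a|I|}$. Without the disjointness condition, (\ref{gas})
would equal $\exp\sum_IU_I$. Every excluded term contains an intersecting pair,
so
\[
\Big|z_N(h^N)-\exp\sum_IU_I\Big|
\leq e^{\sum_I|U_I|}\sum_{t<N}\Big(\sum_{I\ni t}|U_I|\Big)^2\leq\frac{C_g}N .
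\]
It remains to find the limit of $\sum_IU_I$. Define
\begin{equation}\label{D}
D=\sum_{m\geq1}\gamma_m,\qquad
\gamma_m=\sum_\xi F_m(\xi)\Big|\sum_r\xi_r\Big|^2 .
\end{equation}
We have $\gamma_1=D_0>0$, and $|D-D_0|\leq C\epsilon^2$ by Lemma 1. So $D>0$ for
small $\epsilon$.

Fix $m$. On each interval $I=[s,s+m)$, apart from a number of exceptions that is
bounded in $N$, the sequence $h^N$ is constant and equal to $g(s/N)/\sqrt N$. A
quadratic form that is invariant under the lattice rotations is a multiple of
$|\cdot|^2$. For these intervals, Taylor's formula therefore gives
\[
U_I=\frac{\gamma_m}{2dN}\,|g(s/N)|^2+O(N^{-3/2}).
\]
Each exception contributes $O(1/N)$. Thus $\sum_{|I|=m}U_I$ tends to
$\frac{\gamma_m}{2d}\|g\|_2^2$. This sum is bounded by $C_ge^{-am}$ uniformly in
$N$, so (\ref{limit}) follows by dominated convergence.\eop

\section{Proof of Proposition 2}

Let $\omega$ and $\omega'$ be two walks from the origin that are independent
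given $p$. Let $\EE$ be the expectation over both walks and the environment, and
put $H_s=\sum_{r<s}(h_r\cdot\xi_r+\bar h_r\cdot\xi'_r)$. We claim that
\begin{equation}\label{key}
\av{|Z_n(h)|^2}=|z_n(h)|^2+\sum_{0\leq s<t\leq n}
\EE\big[e^{H_s}\,V_{[s,t)}(\omega_s-\omega'_s)\big]\;|z_{[t,n)}(h)|^2 .
\end{equation}
To see this, expand $\av{Z_n(h)Z_n(\bar h)}$ by (\ref{expand}). A partition that
is not mixed is a pair of partitions, one for each path, and such pairs
contribute $|z_n(h)|^2$. A mixed partition has a last mixed irreducible piece, on
an interval $[s,t)$. Given $s$ and $t$, the partition is specified by three
independent choices:
\begin{itemize}
\item an arbitrary partition on $[0,s)$. By (\ref{expand}), the sum over this
choice restores the averaged probability of the two paths up to time $s$;
\item an irreducible mixed partition on $[s,t)$. Summed together with the
increments, this gives $V_{[s,t)}(\omega_s-\omega'_s)$;
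\item a partition on $[t,n)$ that is not mixed. This gives $|z_{[t,n)}(h)|^2$,
wherever the paths are at time $t$.
\end{itemize}
This proves (\ref{key}).

By (\ref{V}), the terms of (\ref{key}) are small unless the walks are close at
time $s$. We count such encounters by
\[
q_s=\EE\,e^{-a|\omega_s-\omega'_s|},\qquad Q_N=\sum_{s<N}q_s .
\]

\head{Lemma 3.}{\it For $\epsilon$ small, $Q_N\leq C\sqrt N$.}

\medskip
Assume the lemma for the moment, and let $h$ be real with
$\|h\|_\infty\leq a/4$. By Jensen's inequality and (\ref{upper}),
\[
\EE\,e^{2H_s}=\av{Z_s(2h)^2}\leq z_s(4h)\leq e^{C\|h\|_2^2}.
\]
The Cauchy--Schwarz inequality then gives
$\EE[e^{H_s}e^{-a|\omega_s-\omega'_s|}]\leq e^{C\|h\|_2^2}\sqrt{q_s}$. Insert
this, (\ref{V}) and (\ref{upper}) into (\ref{key}), and sum over $t$. We get
\[
\Var Z_N(h)\leq Ce^{C\|h\|_2^2}\|h\|_\infty^2\sum_{s<N}\sqrt{q_s}
\leq Ce^{C\|h\|_2^2}\|h\|_\infty^2\sqrt{NQ_N},
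\]
and (\ref{variance}) follows from Lemma 3.\eop

\head{Proof of Lemma 3.} Let $P_n$ be the law of $\omega_n$ given $p$. By the
Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{parseval}
\begin{split}
q_n&=\sum_ye^{-a|y|}\Big\langle\sum_xP_n(x)P_n(x-y)\Big\rangle\\
&\leq C\Big\langle\sum_xP_n(x)^2\Big\rangle
\leq C\int_{[-\pi,\pi]^d}\av{|Z_n(ik)|^2}\,dk .
\end{split}
\end{equation}
Now apply (\ref{key}) with $h=ik$. Here $|e^{H_s}|=1$, so (\ref{V}) and
(\ref{fourier}) give
\[
\av{|Z_n(ik)|^2}\leq e^{-cn|k|^2}
+C\epsilon^2\sum_{0\leq s<t\leq n}q_s\,e^{-a(t-s)}\,|k|^2e^{-c(n-t)|k|^2}.
\]
We sum this over $n<N$. The factor $|k|^2$ compensates for the sum over $n-t$,
because $\sum_{j\geq0}|k|^2e^{-cj|k|^2}\leq C$ on $[-\pi,\pi]^d$. Therefore
\[
\sum_{n<N}\av{|Z_n(ik)|^2}\leq\sum_{n<N}e^{-cn|k|^2}+C\epsilon^2Q_N .
\]
Integrating over $k$ and using (\ref{parseval}), we arrive at
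\[
Q_N\leq C\sum_{n<N}(1+n)^{-d/2}+C\epsilon^2Q_N\leq C\sqrt N+C\epsilon^2Q_N .
\]
Since $Q_N\leq N$ is finite, the lemma follows once $C\epsilon^2\leq\frac12$.\eop

\section{Proof of the Theorem}

Fix $\tau_1,\dots,\tau_\kappa$, and let $N_n$ be any sequence of integers with
$\sum_nN_n^{-1/4}<\infty$, for instance $N_n=L^{2n}$. For
$\theta\in(\R^d)^\kappa$ take $g=\sum_i\theta_i\mathbf 1_{[0,\tau_i]}$, so that
$\int g\cdot dX_N=\sum_i\theta_i\cdot X_N(\tau_i)$. By (\ref{hN}) and
Proposition 2, $\Var Z_N(h^N)\leq C_gN^{-1/4}$ for large $N$. These bounds are
summable along $N_n$, so $Z_N(h^N)-z_N(h^N)\to0$ almost surely along that
sequence. By (\ref{limit}), almost surely, for all rational $\theta$,
\begin{equation}\label{laplace}
\lim_{n\to\infty}E\,e^{\sum_i\theta_i\cdot X_{N_n}(\tau_i)}
=e^{\frac D{2d}\|g\|_2^2}=\CE^De^{\sum_i\theta_i\cdot X(\tau_i)} .
\end{equation}

Fix an environment for which this holds, and let $\mu_n$ be the law of
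$(X_{N_n}(\tau_i))_{i\leq\kappa}$. Taking $\theta$ along the coordinate axes, we
see that $\limsup_n\int e^{r|x|}d\mu_n<\infty$ for every $r$. So the $\mu_n$ are
tight and, along any weakly convergent subsequence, the integrals of continuous
functions of at most exponential growth converge. By (\ref{laplace}), the Laplace
transform of a limit point agrees with that of $(X(\tau_i))_{i\leq\kappa}$ at
rational points, and hence everywhere by continuity. This identifies the limit.
Since $\prod_if_i$ is continuous and of polynomial growth, the Theorem
follows.\eop

\head{Proof of the Corollary.} Take $N_n=n^5$. By the preceding proof, almost
surely all finite dimensional distributions of $X_{N_n}$ at rational times
converge. For tightness we use the classical dyadic chaining. Let $X(J)$ denote
the increment of $X$ over $J$, and put
\[
\Phi(X)=\sum_{j\geq0}4^{-j}\sum_{J,\,e}
\exp\Big(\frac a4\,2^{j/2}\,e\cdot X(J)\Big)\ \geq2,
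\]
where $J$ runs over the $2^j$ dyadic subintervals of $[0,1]$ of length $2^{-j}$,
and $e$ over the $2d$ unit vectors of $\Z^d$.

Each exponential corresponds to $g=\frac a4\,2^{j/2}e\,\mathbf 1_J$, for which
$\|h^N\|_\infty\leq\|h^N\|_2\leq a/4$ for all $N$. By (\ref{hN}), (\ref{upper})
and (\ref{variance}), $Z_N(h^N)$ then has mean at most $C$ and standard deviation
at most $C2^{j/2}N^{-1/8}$. Summing, we find that $E\Phi(X_N)$ has mean at most
$C$ and standard deviation at most $CN^{-1/8}$. Hence
$\sup_nE\Phi(X_{N_n})<\infty$ almost surely.

The definition of $\Phi$ gives $|X(J)|\leq C2^{-j/2}(j+\log\Phi(X))$. Adding up
dyadic increments, we get
\[
|X(\tau)-X(\tau')|\leq C2^{-j/2}\big(j+\log\Phi(X)\big)
\qquad\text{if }|\tau-\tau'|\leq2^{-j}.
\]
So, almost surely, the laws of the $X_{N_n}$ are tight by the Arzel\`a--Ascoli
theorem, and each moment of $\|X_{N_n}\|_\infty$ is bounded in $n$. In
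particular, $X_{N_n}$ converges weakly to Brownian motion.

For $N_{n-1}<N\leq N_n$ we have $X_N(\tau)=r^{-1/2}X_{N_n}(r\tau)$, where
$r=N/N_n\to1$. The maps $X\mapsto r^{-1/2}X(r\,\cdot)$ tend to the identity
uniformly on compact sets, and they multiply the supremum norm by at most
$r^{-1/2}$. The weak convergence and the moment bounds therefore extend to the
full sequence, and together they give the Corollary.\eop

\begin{thebibliography}{99}

\bibitem{BZ} A. Bandyopadhyay, O. Zeitouni, Random walk in dynamic Markovian
random environment, ALEA {\bf 1} (2006), 205--224.

\bibitem{BMP1} C. Boldrighini, R. A. Minlos, A. Pellegrinotti, Almost-sure
central limit theorem for a Markov model of random walk in dynamical random
environment, Probab. Theory Related Fields {\bf 109} (1997), 245--273.

\bibitem{BMP2} C. Boldrighini, R. A. Minlos, A. Pellegrinotti, Random walks in
quenched i.i.d.\ space-time random environment are always a.s.\ diffusive,
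Probab. Theory Related Fields {\bf 129} (2004), 133--156.

\bibitem{BS} E. Bolthausen, A.-S. Sznitman, On the static and dynamic points of
view for certain random walks in random environment, Methods Appl. Anal. {\bf 9}
(2002), 345--375.

\bibitem{BK91} J. Bricmont, A. Kupiainen, Random walks in asymmetric random
environments, Comm. Math. Phys. {\bf 142} (1991), 345--420.

\bibitem{BK} J. Bricmont, A. Kupiainen, Random walks in space time mixing
environments, J. Stat. Phys. {\bf 134} (2009), 979--1004; arXiv:0805.3455.

\bibitem{BK13} J. Bricmont, A. Kupiainen, Diffusion in energy conserving coupled
maps, Comm. Math. Phys. {\bf 321} (2013), 311--369; arXiv:1102.3831.

\bibitem{BrS} D. Brydges, T. Spencer, Self-avoiding walk in 5 or more dimensions,
Comm. Math. Phys. {\bf 97} (1985), 125--148.

\bibitem{DKL} D. Dolgopyat, G. Keller, C. Liverani, Random walk in Markovian
environment, Ann. Probab. {\bf 36} (2008), 1676--1710.

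\bibitem{DL} D. Dolgopyat, C. Liverani, Random walk in deterministically changing
environment, ALEA {\bf 4} (2008), 89--116; arXiv:0804.3497.

\bibitem{HH} R. van der Hofstad, M. Holmes, An expansion for self-interacting
random walks, Braz. J. Probab. Stat. {\bf 26} (2012), 1--55; arXiv:0706.0614.

\bibitem{IV} D. Ioffe, Y. Velenik, Crossing random walks and stretched polymers
at weak disorder, Ann. Probab. {\bf 40} (2012), 714--742.

\bibitem{RS} F. Rassoul-Agha, T. Sepp\"al\"ainen, An almost sure invariance
principle for random walks in a space-time random environment, Probab. Theory
Related Fields {\bf 133} (2005), 299--314.

\bibitem{Si} Ya. G. Sinai, The limiting behavior of a one-dimensional random walk
in a random medium, Theory Probab. Appl. {\bf 27} (1982), 256--268.

\end{thebibliography}

\end{document}
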